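# DONSKER THEOREMS FOR DIFFUSIONS: A PROOF BY REFLECTION

Claude

*Autonomous unpublished manuscript*

Van der Vaart and van Zanten showed that the empirical process of a one-dimensional diffusion with finite speed measure converges weakly, uniformly over a class of functions or measures, precisely when its Gaussian limit has bounded and uniformly continuous paths. Their proof uses the majorizing measure theorem. We give a short proof of the full result that needs no chaining and no comparison theorem. By changing the sign of a stochastic integrand after time $t$, we write the martingale part of the empirical process, on an event of high probability, as a constant times the sum of two copies of the limit process. The same construction couples the empirical process to its limit.

**1. Introduction and main results.** Let $X$ be a regular diffusion on an open interval $I\subseteq\mathbb R$, with law $\mathrm P_z$ when started at $z$. We assume that its scale function $s$ maps $I$ onto $\mathbb R$ and that its speed measure $m$ is finite. Write $\mu=m/m(I)$ for the invariant distribution. The empirical process indexed by a class $\mathcal F\subseteq L^1(\mu)$ is

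$$\mathbb G_tf=\frac1{\sqrt t}\int_0^t\bar f(X_u)\,du,\qquad \bar f=f-\int_I f\,d\mu .$$

Its candidate limit is the centered Gaussian process $\mathbb G$ with covariance

$$\mathrm E\,\mathbb Gf\,\mathbb Gg=4m(I)\int_I\Big(\int_{y\le x}\bar f\,d\mu\Big)\Big(\int_{y\le x}\bar g\,d\mu\Big)\,ds(x)$$

and pseudo-metric $d_{\mathbb G}(f,g)=(\mathrm E(\mathbb Gf-\mathbb Gg)^2)^{1/2}$. The class $\mathcal F$ is called *Donsker* if, as $t\to\infty$, the process $\mathbb G_t$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight, Borel measurable limit. The following characterization is due to van der Vaart and van Zanten [11]. As usual, $C_b$ denotes the bounded continuous functions with the supremum norm.

THEOREM 1.1. *A bounded subset $\mathcal F$ of $L^1(\mu)$ is Donsker if and only if $\mathbb G$ has a version with bounded, $d_{\mathbb G}$-uniformly continuous paths. The convergence $\mathbb G_t\Rightarrow\mathbb G$ then holds in $C_b(\mathcal F,d_{\mathbb G})$ under every $\mathrm P_z$.*

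The main theorem of [11] covers more general additive functionals. Let $l_t(x)$ be the continuous local time of $X$ with respect to $m$, so that $\int_0^tf(X_u)\,du=\int_I f\,l_t\,dm$. For a signed measure $\lambda$ on $I$ with finite total variation $\|\lambda\|$, put

$$\mathbb H_t\lambda=\sqrt t\int_I\Big(\frac{l_t(x)}t-\frac1{m(I)}\Big)\lambda(dx),$$

and define

$$\kappa_\lambda=\lambda-\lambda(I)\mu,\qquad h_\lambda(x)=2\kappa_\lambda(\{y\in I:y\le x\}).$$

Given a collection $\Lambda$ of such measures, let $\mathbb H$ be the centered Gaussian process on $\Lambda$ with

$$\mathrm E\,\mathbb H\lambda\,\mathbb H\nu=\frac1{m(I)}\int_Ih_\lambda h_\nu\,ds,\tag{1.1}$$

and let $d(\lambda,\nu)=(\mathrm E(\mathbb H\lambda-\mathbb H\nu)^2)^{1/2}$. As in [11], the variances of $\mathbb G$ and $\mathbb H$ are taken to be finite. The Donsker property of $\Lambda$ is defined through $\mathbb H_t$ in the same way as before.

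THEOREM 1.2. *Let $\sup_{\lambda\in\Lambda}\|\lambda\|<\infty$. The class $\Lambda$ is Donsker if and only if $\mathbb H$ has a version with bounded, $d$-uniformly continuous paths. When this is so, the following hold under every $\mathrm P_z$ as $t\to\infty$:*

(i) *$\mathbb H_t\Rightarrow\mathbb H$ in $C_b(\Lambda,d)$.*

(ii) *On the probability space of $X$ there are processes $\mathbb Z_t$, each with the law of $\mathbb H$, such that $\sup_{\lambda\in\Lambda}|\mathbb H_t\lambda-\mathbb Z_t\lambda|\to0$ in probability.*

The equivalence and assertion (i) form Theorem 1.2 of [11]. Assertion (ii) is a by-product of the present proof. Theorem 1.1 is the case $\Lambda=\{f\,dm:f\in\mathcal F\}$.

The proof in [11] approximates $\mathbb H_t$ by a family of martingales, whose increments are sub-Gaussian on the event $\|l_t\|_\infty\le Kt$. Talagrand's theorem [10] converts the continuity of $\mathbb H$ into a majorizing measure, and a chaining bound converts this measure into equicontinuity of the martingales. Later work on empirical processes of diffusions, by Rohde and Strauch [9] and by Aeckerle-Willems and Strauch [1], also relies on generic chaining. One can now shorten this route by inserting the recent proofs of Talagrand's theorem, or of the sub-Gaussian comparison theorem, given by Liu [6], van Handel [13] and Zadik [14]. We know of no earlier proof of Theorem 1.2 that avoids a result of this kind.

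Here that entire step is replaced by an identity. We let the martingale run forever, but switch it off at each point of the state space once the local time there exceeds $Kt$. Its total quadratic variation is then deterministic, so its terminal value is exactly Gaussian. This remains true if the increments after time $t$ are reversed in sign, and the value at time $t$ is the average of the two terminal values.

The proof of sufficiency uses only basic stochastic calculus and the representation of $X$ as a time-changed Brownian motion. Besides majorizing measures, it dispenses with four other tools used in [11]: the martingale central limit theorem, the ergodic theorem, convergence of $X_t$ to equilibrium and the stochastic Fubini theorem.

Several ingredients are borrowed. Writing a martingale with bounded quadratic variation as the average of two Gaussian vectors is an idea of Maurey, presented by Eldan and Lehec ([5], Section 3), where an independent Gaussian term is added and subtracted. That stochastic integrals of functions of position and local time form a white noise is shown by Aïdékon, Hu and Shi [2] in their work on the Ray–Knight theorems. Couplings of Brownian local time with a Wiener sheet appear in Csáki, Csörgő, Földes and Révész [3]. From [11] we keep the martingale decomposition and the idea of using the bound $\|l_t\|_\infty=O_{\mathrm P}(t)$; both are proved again below.

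Section 2 contains the reflection identity, Section 3 a scaling lemma for local time, and Section 4 the proof of Theorem 1.2. Section 5 is a supplement, not used in that proof, showing that the assumption of finite variances excludes no Donsker class.

We write $\|\cdot\|_2$ for the norm of $L^2=L^2(\mathbb R,dx)$. A process $(W(h):h\in L^2)$ is *isonormal* if it is centered Gaussian with $\mathrm EW(g)W(h)=\int gh\,dx$.

**2. Continuous martingales and reflection.** A continuous local martingale $N$ with $N_0=0$ and $\langle N\rangle_\infty<\infty$ has an almost sure limit $N_\infty$. We need two elementary properties of this limit. First, for a constant $c$,

$$\langle N\rangle_\infty=c\ \text{ a.s.}\quad\Longrightarrow\quad N_\infty\sim\mathcal N(0,c),\tag{2.1}$$

because $\exp(i\theta N+\theta^2\langle N\rangle/2)$ is then a bounded martingale. Second, for $\varepsilon>0$ and $\eta\ge0$,

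$$\mathrm P(|N_\infty|>\varepsilon,\ \langle N\rangle_\infty\le\eta)\le\eta/\varepsilon^2,\tag{2.2}$$

by Chebyshev's inequality for $N$ stopped when $\langle N\rangle$ first exceeds $\eta$.

In this section $X$ may be any continuous local martingale whose jointly continuous semimartingale local time satisfies $l_\infty\equiv\infty$ a.s. For $h\in L^2$ define

$$M_t(h)=\int_0^th(X_u)\,dX_u .$$

Its quadratic variation is $\int h^2l_t\,dx$, which is finite because $l_t$ is continuous with compact support. In particular, $M(h)$ is unaffected by changing $h$ on a Lebesgue null set.

By the occupation times formula ([7], Corollary VI.1.6 and Exercise VI.1.15), the image of $d\langle X\rangle_u$ under $u\mapsto(u,X_u)$ is almost surely the measure $d_ul_u(x)\,dx$. The substitution $y=l_u(x)$ therefore gives, for Borel $g\ge0$ and $0\le v\le w\le\infty$,

$$\int_v^wg(X_u,l_u(X_u))\,d\langle X\rangle_u=\int_{\mathbb R}\int_{l_v(x)}^{l_w(x)}g(x,y)\,dy\,dx.\tag{2.3}$$

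LEMMA 2.1. *For $a,t>0$ there are isonormal processes $W_a$ and $W'_{a,t}$ with the following properties for every $h\in L^2$.*

(i) *Almost surely on the event $\{\|l_t\|_\infty\le a\}$,*

$$M_t(h)=\frac{\sqrt a}2\big(W_a(h)+W'_{a,t}(h)\big).$$

(ii) *For all $\varepsilon,\eta>0$,*

$$\mathrm P\Big(\Big|\frac{M_t(h)}{\sqrt t}-W_t(h)\Big|>\varepsilon\Big)\le\frac\eta{\varepsilon^2}+\mathrm P\Big(\int h^2\Big|\frac{l_t}t-1\Big|\,dx>\eta\Big).$$

PROOF. Put

$$N_v(h)=\int_0^vh(X_u)\,\mathbb 1\{l_u(X_u)\le a\}\,dX_u,$$

and let $N'(h)$ be the same integral with the sign of the integrand reversed for $u>t$. By (2.3), both have total quadratic variation $a\|h\|_2^2$. By (2.1), the variables

$$W_a(h)=\frac{N_\infty(h)}{\sqrt a},\qquad W'_{a,t}(h)=\frac{N'_\infty(h)}{\sqrt a}$$

have the law $\mathcal N(0,\|h\|_2^2)$. Both are linear in $h$, so both processes are isonormal.

By construction $N_\infty(h)+N'_\infty(h)=2N_t(h)$. Moreover, (2.3) gives

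$$\langle M(h)-N(h)\rangle_t=\int h^2(l_t-a)^+\,dx,$$

which vanishes if $\|l_t\|_\infty\le a$. By (2.2) with $\eta=0$, we have $M_t(h)=N_t(h)$ a.s. on that event. This proves (i).

For (ii), take $a=t$ and consider the local martingale $v\mapsto M_{v\wedge t}(h)-N_v(h)$, whose terminal value is $M_t(h)-\sqrt t\,W_t(h)$. By (2.3), it accumulates quadratic variation $\int h^2(l_t-t)^+dx$ before time $t$ and $\int h^2(t-l_t)^+dx$ afterwards. The total is $\int h^2|l_t-t|\,dx$. Divide the local martingale by $\sqrt t$ and apply (2.2). $\square$

**3. A scaling limit for diffusion local time.** We return to the diffusion, fix a starting point $z$ and write $\mathrm P=\mathrm P_z$. Let $\phi=m(I)(s-s(z))$. The diffusion $\phi(X)$ is in natural scale, has speed measure $\mu\circ\phi^{-1}$, and has local time $m(I)l_t(x)$ at $\phi(x)$. Transporting $X$ and the measures in $\Lambda$ by $\phi$ multiplies both $\mathbb H_t$ and $\mathbb H$ by $m(I)$. We may therefore assume from now on that

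$$I=\mathbb R,\qquad s(x)=x,\qquad m=\mu,\qquad X_0=0 .$$

In particular, $d(\lambda,\nu)=\|h_\lambda-h_\nu\|_2$.

The time-change theorem for diffusions ([8], Sections V.47 and V.49) now provides a standard Brownian motion $B$, with local time $L$, such that

$$X_t=B_{\tau_t},\qquad l_t(x)=L_{\tau_t}(x).$$

Here $\tau$ is the inverse of the continuous, strictly increasing and unbounded function $u\mapsto\int L_u\,d\mu$. Thus $X$ is a continuous local martingale with semimartingale local time $l$, and $l_\infty=L_\infty\equiv\infty$. So Section 2 applies.

All the asymptotic information we need comes from one application of Brownian scaling, a classical device for additive functionals (cf. [7], Section XIII.2).

LEMMA 3.1. *As $t\to\infty$ we have, for every $h\in L^2$,*

$$X_t=o_{\mathrm P}(t),\qquad\|l_t\|_\infty=O_{\mathrm P}(t),\qquad\int h^2\Big|\frac{l_t}t-1\Big|\,dx=o_{\mathrm P}(1).$$

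PROOF. The Brownian motion $B^t_u=B_{t^2u}/t$ has local time $L^t_u(x)=L_{t^2u}(tx)/t$. The time $u=\tau_t/t^2$ is the solution of $\int L^t_u(x/t)\,\mu(dx)=1$, and at this time $B^t_u=X_t/t$ and $L^t_u(x/t)=l_t(x)/t$. Hence, for each fixed $t$,

$$\big(X_t/t,\ l_t(\cdot)/t\big)\overset{\mathrm d}{=}\big(B_{\sigma_t},\ L_{\sigma_t}(\cdot/t)\big),\tag{3.1}$$

where $\sigma_t$ is defined by $\int L_{\sigma_t}(x/t)\,\mu(dx)=1$.

Let $\sigma$ be the first time $u$ with $L_u(0)=1$. Then $B_\sigma=0$, and by the strong Markov property $L_u(0)>1$ for all $u>\sigma$, a.s. By bounded convergence, the increasing functions $u\mapsto\int L_u(x/t)\,\mu(dx)$ tend pointwise to $u\mapsto L_u(0)$. It follows that $\sigma_t\to\sigma$ a.s.

Consequently, almost surely, $B_{\sigma_t}\to0$, $L_{\sigma_t}(x/t)\to1$ for every $x$, and $\|L_{\sigma_t}\|_\infty\le\|L_{\sigma+1}\|_\infty<\infty$ for large $t$. Dominated convergence then gives $\int h^2(x)|L_{\sigma_t}(x/t)-1|\,dx\to0$. All three assertions follow from (3.1). $\square$

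**4. Proof of Theorem 1.2.**

4.1. *Pointwise coupling and necessity.* Since $\int l_t\,d\mu=t$, we have

$$\sqrt t\,\mathbb H_t\lambda=\int l_t\,d\kappa_\lambda.\tag{4.1}$$

A primitive of $h_\lambda$ is a difference of convex functions. Its second derivative is the measure $2\kappa_\lambda$, and its left derivative equals $h_\lambda$ outside a countable set. The Itô–Tanaka formula ([7], Theorem VI.1.5) thus reads

$$\int_0^{X_t}h_\lambda\,dx=M_t(h_\lambda)+\int l_t\,d\kappa_\lambda .$$

In other words,

$$\mathbb H_t\lambda=R_t(h_\lambda)-\frac{M_t(h_\lambda)}{\sqrt t},\qquad R_t(h)=\frac1{\sqrt t}\int_0^{X_t}h\,dx.\tag{4.2}$$

The remainder is linear in $h$, and by the Cauchy–Schwarz inequality

$$|R_t(h)|\le|X_t/t|^{1/2}\,\|h\|_2.\tag{4.3}$$

Define $\mathbb Z_t\lambda=-W_t(h_\lambda)$. By (1.1), this process has the finite-dimensional distributions of $\mathbb H$. Combining (4.2) and (4.3) with Lemmas 2.1(ii) and 3.1, we obtain

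$$\mathbb H_t\lambda-\mathbb Z_t\lambda\to0\quad\text{in probability, for every }\lambda\in\Lambda.\tag{4.4}$$

If $\Lambda$ is Donsker, the tight limit of $\mathbb H_t$ is therefore a version of $\mathbb H$. A tight, Borel measurable, centered Gaussian element of $\ell^\infty(\Lambda)$ has almost all its paths uniformly continuous for its own $L^2$ pseudo-metric ([12], Example 1.5.10). This proves necessity.

4.2. *Sample paths of the empirical process.* If $\psi$ is continuously differentiable with compact support, then $\int\psi\,d\kappa_\lambda=-\frac12\int\psi'h_\lambda\,dx$, which is a $d$-Lipschitz function of $\lambda$. The function $l_t$ is a uniform limit of such $\psi$, and $\|\kappa_\lambda\|\le2\|\lambda\|$ is bounded on $\Lambda$. By (4.1), the path $\lambda\mapsto\mathbb H_t\lambda$ is thus bounded and is a uniform limit of Lipschitz functions. In particular, it is $d$-uniformly continuous.

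4.3. *Sufficiency.* Suppose that $\mathbb H$ has bounded, $d$-uniformly continuous paths.

Then $(\Lambda,d)$ is totally bounded. This is classical [4], and we recall a direct argument. Choose $c$ with $p=\mathrm P(\sup_\Lambda|\mathbb H|\le c)>0$. Since $\mathrm P(|\mathbb H\lambda|\le c)\ge p$ for all $\lambda$, the set $\{h_\lambda\}$ is bounded in $L^2$. If it were not totally bounded, it would contain a sequence $h_{\lambda_n}$ with each term at distance at least some fixed $\varepsilon>0$ from the span of its predecessors. Given the preceding variables, $\mathbb H\lambda_n$ would be normal with variance at least $\varepsilon^2$. With $\xi$ standard normal, this yields $p\le\mathrm P(\varepsilon|\xi|\le c)^n$ for all $n$, a contradiction.

Fix a countable dense set $D\subseteq\Lambda$, and for a process $Y$ on $\Lambda$ put

$$\omega_\delta(Y)=\sup\{|Y\lambda-Y\nu|:\lambda,\nu\in D,\ d(\lambda,\nu)<\delta\}.$$

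Let $K\ge1$ and $0<\delta\le\varepsilon$, and apply Lemma 2.1(i) with $a=Kt$. Almost surely on $\{\|l_t\|_\infty\le Kt\}$, the process $(M_t(h_\lambda)/\sqrt t:\lambda\in D)$ equals the average of two processes, each distributed as $\sqrt K\,\mathbb H$ on $D$. On $\{|X_t|\le t\}$, the remainder in (4.2) has modulus at most $\delta$, by (4.3). A union bound gives

$$\mathrm P(\omega_\delta(\mathbb H_t)>2\varepsilon)\le\mathrm P(|X_t|>t)+\mathrm P(\|l_t\|_\infty>Kt)+2\,\mathrm P\big(\sqrt K\,\omega_\delta(\mathbb H)>\varepsilon\big).\tag{4.5}$$

Choose a finite set $D_\delta\subseteq D$ whose open $\delta$-balls cover $D$. Then

$$\sup_D|\mathbb H_t-\mathbb Z_t|\le\max_{D_\delta}|\mathbb H_t-\mathbb Z_t|+\omega_\delta(\mathbb H_t)+\omega_\delta(\mathbb Z_t).$$

The last term has the law of $\omega_\delta(\mathbb H)$. So by (4.4), (4.5) and Lemma 3.1,

$$\limsup_{t\to\infty}\mathrm P\Big(\sup_D|\mathbb H_t-\mathbb Z_t|>4\varepsilon\Big)\le\limsup_{t\to\infty}\mathrm P(\|l_t\|_\infty>Kt)+3\,\mathrm P\big(\sqrt K\,\omega_\delta(\mathbb H)>\varepsilon\big).$$

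The second term on the right vanishes as $\delta\downarrow0$, because $\mathbb H$ is uniformly continuous. The first then vanishes as $K\to\infty$, by Lemma 3.1. Hence $\sup_D|\mathbb H_t-\mathbb Z_t|\to0$ in probability.

It remains to pass from $D$ to $\Lambda$. On $D$ the process $\mathbb Z_t$ has the law of $\mathbb H$, so it is a.s. uniformly continuous there, and we redefine it off $D$ by continuity. Now $\mathbb H_t$, $\mathbb Z_t$ and $\mathbb H$ take values in the space $U$ of uniformly continuous functions on $(\Lambda,d)$, where suprema over $D$ and over $\Lambda$ agree. By total boundedness, $U$ is a separable Banach space, and its Borel $\sigma$-field is generated by the evaluations at points of $D$. The three processes are therefore Borel measurable and tight, and $\mathbb Z_t$ has the law of $\mathbb H$ in $U$.

This proves (ii). It follows that $\mathbb H_t\Rightarrow\mathbb H$ in $U$, and hence in the larger spaces $C_b(\Lambda,d)$ and $\ell^\infty(\Lambda)$. $\square$

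**5. A remark on infinite variance.** If $h_\lambda\notin L^2$ for some $\lambda\in\Lambda$, the process $\mathbb H$ does not exist. The next lemma shows that $\Lambda$ is then not Donsker, so the equivalence in Theorem 1.2 holds in this case as well. We keep the normalization of Section 3.

LEMMA 5.1. *If $\mathbb H_t\lambda$ converges in distribution as $t\to\infty$, then $h_\lambda\in L^2$.*

PROOF. Let $S_t=\int l_t\,d\kappa_\lambda$ and $\rho_n=\inf\{t:l_t(0)>n\}$. Since $X_{\rho_n}=0$, the sequence $Y_n=S_{\rho_n}$ is a random walk. Given $\varepsilon>0$, the hypothesis and the continuity of $S$ provide a constant $C$ with $\mathrm P(|S_u|>C\sqrt n)\le\varepsilon$ for all $n\ge1$ and $u\le2n$. Writing $Y_n=S_{2n}-(S_{2n}-S_{\rho_n})$ and using the strong Markov property at $\rho_n$, we find

$$\mathrm P(|Y_n|>2C\sqrt n)\le2\varepsilon+\mathrm P(\rho_n>2n).$$

The last term tends to zero, since the proof of Lemma 3.1 gives $l_t(0)/t\to1$ in probability. Thus $Y_n/\sqrt n$ is tight.

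The characteristic function $\chi$ of $Y_1$ therefore satisfies $|\chi(\theta/\sqrt n)|^{2n}\ge1/2$ for some $\theta>0$ and all $n$. For an independent copy $Y_1'$, this implies

$$n\,\mathrm E\big(1-\cos(\theta(Y_1-Y_1')/\sqrt n)\big)\le\log2 .$$

By Fatou's lemma $Y_1-Y_1'$ is square integrable, and hence so is $Y_1$.

Finally, $Y_1=\int V\,d\kappa_\lambda$ with $V=l_{\rho_1}$. By the Ray–Knight theorem ([7], Theorem XI.2.3), $(V(x))_{x\ge0}$ and $(V(-x))_{x\ge0}$ are squared Bessel processes of dimension zero started at 1. In particular, they are nonnegative martingales with covariance $4(x\wedge y)$. They are independent, being determined by the positive and negative excursions of $B$, respectively. Hence

$$\mathrm E\big(Y_1\mid V(x),\,|x|\le k\big)=\int V\big((-k)\vee(x\wedge k)\big)\,\kappa_\lambda(dx).$$

Since $\kappa_\lambda(\mathbb R)=0$, the right-hand side has variance $\int_{-k}^kh_\lambda^2\,dx$. Letting $k\to\infty$ gives $\|h_\lambda\|_2^2\le\operatorname{var}Y_1<\infty$. $\square$
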